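\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}\newcommand{\e}{\epsilon}
\newcommand{\Zc}{\mathcal{Z}}\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}\newcommand{\Nc}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\textbf{Wilson Loops in Kronecker Quiver\\ Quantum Mechanics at Arbitrary Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the localization integral of $\mathcal N=4$ $U(a)\times U(b)$ quiver
quantum mechanics with $k$ arrows and a determinant Wilson loop of charge $n$.
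In the holomorphic sector, which counts matrix semi-invariants, we obtain a closed
formula. We prove that its relative error tends to zero when $k$ and $n$ are large
compared with $a/b$ and $b/a$, uniformly in the ranks, whether or not they are coprime.
In particular, it gives the exact planar free energy at fixed, sufficiently large $k$
and $n$. The saddle point is solved on an elliptic curve whose modulus depends only on
$k$, and the free energy is a sum over the mutation orbit of the dimension vector.
The limit $n\to\infty$ gives the degree of the Kronecker moduli space, and hence the
leading behavior of the Wilson loop for every value $t\ne1$ of the refinement parameter.
\end{abstract}

\section{Introduction}

Bound states of wrapped D-branes are described by the ground states of quiver quantum
mechanics \cite{Denef}. Their counting is related to black holes when the ranks of the
gauge groups are large, so one would like formul{\ae} that remain explicit at large rank.
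The basic case is the Kronecker quiver, with two nodes and $k$ arrows.

Ohta and Sasai \cite{OS} localized the partition function, with or without
supersymmetric Wilson loops, to a sum over fixed points. For the Kronecker quiver they
evaluated the index at ranks $(1,N)$, $(2,3)$ and $(2,2)$, and wrote the Wilson loops as
fixed point sums at ranks $(1,N)$. General answers are now provided by Jeffrey--Kirwan
residues \cite{HKY,CS1,BMP} and by $K$-theoretic wall crossing \cite{Liu,KM}. These can
be evaluated for any given ranks, but they are sums with cancellations and a growing
number of terms.

At large rank, much is known about the index without a Wilson loop. Its exponential
growth rate was computed for special slopes in \cite{Weist,CS2}, and the existence and
continuity of that rate are proved in \cite{Okada}. With a determinant Wilson loop, the
logarithm of the partition function is quadratic in the rank instead of linear. Its
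holomorphic sector is the Hilbert function of the ring of matrix semi-invariants, whose
leading coefficient is the degree of the moduli space. Such Hilbert series and degrees
have been computed for small ranks \cite{Makam,BF} and for special families of quivers
\cite{Zhang}. We know of no earlier formula for them when both ranks grow at a fixed
number of arrows.

In this paper we derive such a formula. It requires the number of arrows and the charge
to be large compared with the \emph{ratio} of the ranks, but places no condition on the
size of the ranks. The integrand is complex, and its saddle point lies off the
integration contour, so a saddle point computation alone would not be a proof. We
therefore construct the deformed contour and bound the remainder.

Several ingredients are borrowed. The reflection form of the saddle point equations is
familiar from Kostov's ADE matrix models \cite{Kostov}, and their elliptic solution is
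modelled on that of the $O(n)$ model \cite{EK}. Comparison with the Gaussian ensemble by
a change of variables is due to Shcherbina \cite{Sh} and to Bekerman, Figalli and
Guionnet \cite{BFG}. One-matrix integrals with a complex potential were treated
rigorously in \cite{GKL}. Our model also has a complex two-body interaction and a zero
mode, and we need estimates uniform in all four parameters.

The paper is arranged as follows. Section 2 sets up the model and states the result. In
section 3 we reduce the integral to the action of one saddle point. In section 4 we find
this action in closed form. Section 5 treats the limit of large charge and gives two
checks. Section 6 lists what remains open. The estimates on the contour are in
appendix A.

\section{Kronecker quiver with a Wilson loop}

\subsection{Partition function}

We take the gauge group $U(a)\times U(b)$ with $k\ge3$ bifundamental chiral multiplets
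in the Higgs phase, and set the flavor fugacities to one. The Higgs branch $\Mc$ is the
Kronecker moduli space. Put
\begin{equation}
d=kab-a^2-b^2 ,
\end{equation}
so that $\dim\Mc=d+1$ in the cases we consider. Let $u_i$ and $v_j$ be the holonomies of
the two nodes. The Wilson loop
\[
\mathcal W=\prod_{i,j}\frac{v_j}{u_i}=(\det v)^a(\det u)^{-b}
\]
is neutral under the center of mass $U(1)$ and defines an ample line bundle $L$ on
$\Mc$. For coprime $(a,b)$, the partition function with $\mathcal W^n$ inserted is
\cite{OS,HKY}
\begin{equation}\label{Zt}
\Zc_t(n)=\sum_p(-t)^p\chi(\Mc,\Omega^p\otimes L^n),
\end{equation}
and $\langle\mathcal W^n\rangle=\Zc_t(n)/\Zc_t(0)$.

We call $\Zc(n)=\chi(\Mc,L^n)$ the holomorphic sector. It is the value of \eqref{Zt} at
$t=0$, and it is defined for non-coprime ranks as well. By the quantization theorem
\cite{Teleman}, for $n\geq0$ it equals the number of independent polynomials in $k$
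matrices of size $a\times b$ that are invariant under $SL_a\times SL_b$ and have degree
$nab$. The Molien--Weyl formula then gives
\begin{equation}\label{MW}
\Zc(n)=\frac1{a!\,b!}\oint\prod_i\frac{du_i}{2\pi iu_i}\prod_j\frac{dv_j}{2\pi iv_j}
\prod_{i\ne i'}\Big(1-\frac{u_i}{u_{i'}}\Big)\prod_{j\ne j'}\Big(1-\frac{v_j}{v_{j'}}\Big)
\prod_{i,j}\frac{(v_j/u_i)^n}{(1-u_i/v_j)^k}
\end{equation}
on circles $|u_i|=r<1=|v_j|$. This is the localization integral of \cite{OS} at $t=0$.
We allow any $n>0$ for which $na$ and $nb$ are integers.

\subsection{Main formula}

For $d>0$ define $\mu>0$, $\psi_0$ and $\eta$ by
\begin{equation}\label{par}
k=2\cosh\mu,\qquad e^{\psi_0}=\frac{a-e^{-\mu}b}{\sqrt d},\qquad
e^{2\eta}=\frac{n+e^{\mu}}{n+e^{-\mu}} .
\end{equation}
The numbers $d_j=\sqrt d\,\cosh(\psi_0+j\mu)/\sinh\mu$ satisfy $d_0=b$, $d_1=a$ and
$d_{j+1}+d_{j-1}=kd_j$. Thus they are the ranks along the mutation orbit of $(a,b)$.
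We introduce the even functions
\begin{equation}
\begin{split}
A(x)&=2\cosh^2x\,\log(2\cosh x)-x\sinh2x,\\
B(x)&=2\sinh^2x\,\log|2\sinh x|-x\sinh2x ,
\end{split}
\end{equation}
and write $\nabla^2_\eta F(x)=F(x+\eta)+F(x-\eta)-2F(x)$. As $|x|\to\infty$, $A$ and
$-B$ approach $|x|+\frac12$ exponentially fast. Hence the sum
\begin{equation}\label{S}
S=-\frac{d\,(n^2+kn+1)}{k^2-4}\sum_{j\in\Z}
\Big(\nabla_\eta^2A(\psi_0+j\mu)+\nabla_\eta^2B(j\mu)\Big)
\end{equation}
converges. Finally, let
\[
g(a)=(2\pi)^{-a/2}a^{-a^2/2}e^{3a^2/4}\prod_{j=0}^{a-1}j! .
\]
For large $a$, Barnes' formula gives $g(a)\sim e^{\zeta'(-1)}a^{-1/12}$.

\begin{theorem}
Put $\e^2=\big(\frac1k+\frac1n\big)\max\big(\frac ab,\frac ba\big)$. Then
\begin{equation}\label{main}
\Zc(n)=\sqrt{\frac{2\pi ab\,n(n+k)}{k}}\;g(a)\,g(b)\;e^{S}\,\big(1+o(1)\big),
\end{equation}
where $o(1)\to0$ as $\e\to0$, uniformly in $a$, $b$, $k$ and $n$.
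\end{theorem}

In particular, there is an absolute constant $\e_0>0$ such that \eqref{main} is correct
within a factor of two whenever $\e\le\e_0$. If $k$, $n$ and $a/b$ are fixed with
$\e\le\e_0$ and the ranks grow, then
\[
\log\Zc(n)=S+\tfrac5{12}\log(ab)+O(1).
\]
Since $S$ is homogeneous of degree two in $(a,b)$, it is the exact planar free energy.

\section{Reduction to a saddle point}

Below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Rescaled integral}

We choose
\[
r=\frac n{n+k},\qquad \kappa=1-r,\qquad \lambda=\frac{nk}{n+k},\qquad
\e_1^2=\frac a{\lambda b},\qquad \e_2^2=\frac b{\lambda a}.
\]
Then $\e=\max(\e_1,\e_2)$ and $\lambda\e_1\e_2=1$. Substitute $u_i=re^{i\kappa x_i}$ and
$v_j=e^{-i\kappa y_j}$, with $x_i,y_j\in\T=\R/\frac{2\pi}\kappa\Z$. We get
\begin{equation}\label{Zomega}
\Zc(n)=\frac{r^{-nab}\kappa^{a^2+b^2-kab}}{(2\pi)^{a+b}a!\,b!}\int_{\T^{a+b}}\omega,
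\qquad
\omega=\Delta(x)^2\Delta(y)^2e^{-\lambda\sum_{i,j}w(x_i+y_j)}\,dx\,dy,
\end{equation}
where $\Delta(x)=\prod_{i<i'}\frac2\kappa\sin\frac{\kappa(x_i-x_{i'})}2$ and
\begin{equation}
w(s)=\frac1r\log\frac{1-re^{i\kappa s}}{\kappa}+is=\frac{s^2}2+O(s^3).
\end{equation}
For $|\operatorname{Im}s|\le\frac14$ we have $|1-re^{i\kappa s}|\ge\kappa/2$. So $w$ is
holomorphic in this strip, with $|w'|\le C$. Near $s=0$ it extends continuously to
$r\in[0,1]$, which makes our constants independent of $r$.

The form $\omega$ is invariant under the center of mass motion
$(x_i,y_j)\to(x_i+s,y_j-s)$. If $w$ were quadratic, the eigenvalues about their center
would follow the semicircle laws $\sigma_i$ on $[-2\e_i,2\e_i]$. These satisfy
\begin{equation}\label{sc}
2\e_i^2\!\int\log|x-x'|\,d\sigma_i(x')=\frac{x^2}2+\text{const}\ \text{ on the support},
\qquad\iint\log|x-x'|\,d\sigma_id\sigma_i=\log\e_i-\frac14 .
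\end{equation}

\subsection{Change of variables}

Let $F_0(x)=x+O(x^2)$ solve $w(F_0(x))=x^2/2$. Fix a small $R>0$ such that $F_0$ is
holomorphic with $|F_0'-1|\le\frac1{10}$ on $|x|\le2R$. For maps $F_1,F_2$ close to
$F_0$ and a small $m\in\C$, put
\[
L_i(x,x')=\log\frac{2\sin\frac\kappa2\big(F_i(x)-F_i(x')\big)}{\kappa(x-x')},
\qquad s(x,y)=m+F_1(x)+F_2(y).
\]

\begin{lemma}\label{L1}
For small $\e$ there are $m=O(\e)$ and holomorphic maps $F_i=F_0+O(\e)$ on $|x|<R$, with
$F_i(0)=0$, such that
\begin{equation}\label{tr}
\begin{split}
2\e_1^2\int L_1(x,x')\,d\sigma_1(x')+\frac{x^2}2-\int w(s(x,y))\,d\sigma_2(y)&=\mathrm{const},\\
2\e_2^2\int L_2(y,y')\,d\sigma_2(y')+\frac{y^2}2-\int w(s(x,y))\,d\sigma_1(x)&=\mathrm{const}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Replace the right hand sides by $c_1+\beta_1F_1(x)$ and $c_2+\beta_2F_2(y)$, and add the
equation
\begin{equation}\label{meq}
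\iint w'(s)\,d\sigma_1d\sigma_2=0.
\end{equation}
The unknowns are $m,c_i,\beta_i\in\C$ and the $F_i$, taken in the Banach space of
bounded holomorphic functions on $|x|<R$ vanishing at $0$. The divided difference
$(F(x)-F(x'))/(x-x')$ with $|x'|\le R/2$ is bounded by $C\|F\|_\infty$. After rescaling
$\sigma_i$ to $[-2,2]$, the system therefore depends holomorphically on the unknowns and
on $(\e_1,\e_2)$.

At $\e_1=\e_2=0$ it is solved by $F_i=F_0$ and $m=c_i=\beta_i=0$. The linearization
there has components
\[
-w'(F_0)\,(\dot F_i+\dot m)-\dot c_i-\dot\beta_iF_0\quad(i=1,2),\qquad \dot m .
\]
It is invertible. The last component determines $\dot m$, and the first two Taylor
coefficients determine $\dot c_i$ and $\dot\beta_i$. Dividing the rest by
$w'(F_0)=x/F_0'$ gives $\dot F_i$. The implicit function theorem now gives a solution.

Differentiate the first equation, use \eqref{sc}, and divide by $F_1'$. On the support
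of $\sigma_1$ this yields
\begin{equation}\label{force}
2\e_1^2\ \mathrm{p.v.}\!\int\frac\kappa2\cot\frac{\kappa(F_1(x)-F_1(x'))}2\,d\sigma_1(x')
-\int w'(s)\,d\sigma_2=\beta_1 .
\end{equation}
Integrate against $\sigma_1$. The first term vanishes by antisymmetry, and the second by
\eqref{meq}. Thus $\beta_1=0$, and in the same way $\beta_2=0$.
\end{proof}

We move the contour to $(m+F_1(x_i),F_2(y_j))$, where $x_i$ and $y_j$ are measured from
the center of mass. The pull-back of $\omega$ under this substitution is $e^T$ times the
Gaussian weight
\[
d\Nc=\prod_{i<i'}(x_i-x_{i'})^2\prod_{j<j'}(y_j-y_{j'})^2\,
e^{-\frac\lambda2\left(b\sum x_i^2+a\sum y_j^2\right)}dx\,dy,
\]
where
\begin{equation}
T=\sum_{i,i'}L_1(x_i,x_{i'})+\sum_{j,j'}L_2(y_j,y_{j'})
-\lambda\sum_{i,j}\Big(w(s(x_i,y_j))-\frac{x_i^2+y_j^2}2\Big).
\end{equation}
The diagonal terms $L_i(x,x)=\log F_i'(x)$ account for the Jacobian. For a small
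$\delta>0$ define
\begin{equation}\label{I}
I=\int_{|x_i|,|y_j|\le\delta}\delta_{\rm Dirac}\Big(\sum_ix_i\Big)
\Big(\sum_i\frac1{F_1'(x_i)}\Big)e^T\,d\Nc ,
\end{equation}
and let $I_{\rm abs}$ be the integral of the absolute value of the same integrand. The
two extra factors come from fixing the center of mass. In appendix A we prove the
following.

\begin{lemma}\label{L2}
For every sufficiently small fixed $\delta$, we have
$\frac\kappa{2\pi}\int\omega=I+o(1)\,I_{\rm abs}$ uniformly as $\e\to0$.
\end{lemma}

\subsection{Fluctuations}

Put $\nu_1=\sum_i\delta_{x_i}-a\sigma_1$ and $\nu_2=\sum_j\delta_{y_j}-b\sigma_2$. Both
have total mass zero. By \eqref{tr}, the terms of $T$ linear in $\nu_i$ vanish. Hence
$T=T_0+T_2$, where
\begin{align}
T_0&=a^2\!\iint L_1\,d\sigma_1d\sigma_1+b^2\!\iint L_2\,d\sigma_2d\sigma_2
-\lambda ab\iint w(s)\,d\sigma_1d\sigma_2+\frac{a^2+b^2}2,\label{T0}\\
T_2&=\iint L_1\,d\nu_1d\nu_1+\iint L_2\,d\nu_2d\nu_2-\lambda\iint w(s)\,d\nu_1d\nu_2 .
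\end{align}
Since $s=O(\e)$ on the supports of the $\sigma_i$, we have $T_0=O(\lambda ab\,\e^2)$.

Let $\E$ be the expectation for $d\Nc$ conditioned on $\sum x_i=0$. The $y_j$ are then
eigenvalues of the Gaussian unitary ensemble (GUE), and the $x_i$ are GUE eigenvalues
with their mean subtracted. We use three standard facts about the $N\times N$ GUE,
normalized to have limiting spectrum $[-2,2]$.
\begin{itemize}
\item If $\varphi$ is $1$-Lipschitz, then $\mathrm{Tr}\,\varphi$ is sub-Gaussian about
its mean, with variance parameter $1$ \cite{AGZ}.
\item The norm exceeds $z\ge3$ with probability at most $Ce^{-cNz^2}$ \cite{AGZ}.
\item The expected distribution function of the eigenvalues differs from that of the
semicircle law by at most $C/N$ \cite{GT}.
\end{itemize}
The last two facts show that the mean of $\mathrm{Tr}\,\varphi$ differs from its
semicircle value by at most $C$. Subtracting the mean eigenvalue changes
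$\mathrm{Tr}\,\varphi$ by at most the absolute value of the trace, which is a standard
normal variable.

Take $\e\le\delta^2$, and for $l\ge1$ define
\[
X_l=\frac{\int x^l\,d\nu_1}{\e_1(2\delta)^{l-1}},\qquad
Y_l=\frac{\int y^l\,d\nu_2}{\e_2(2\delta)^{l-1}},
\]
with the powers continued by constants outside $[-\delta,\delta]$. In the normalization
above, these are linear statistics with Lipschitz constant $l\,2^{1-l}$. By H\"older's
inequality,
\begin{equation}\label{conc}
\E\exp c\big(\|X\|^2+\|Y\|^2\big)\le C,\qquad \|X\|^2=\sum_lX_l^2,\quad \|Y\|^2=\sum_lY_l^2,
\end{equation}
with constants independent of $\delta$.

The three kernels in $T_2$ are holomorphic and bounded on the bidisc of radius $R/2$, so
we may expand them in Taylor series on the domain of \eqref{I}. The first two terms are
at most $C\e^2(\|X\|^2+\|Y\|^2)$. Since $\lambda\e_1\e_2=1$, the third is
\[
-\sum_{l,l'\ge1}w_{ll'}(2\delta)^{l+l'-2}X_lY_{l'},\qquad |w_{ll'}|\le C(2/R)^{l+l'} .
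\]
The only term without a factor $\delta$ is $l=l'=1$, and it vanishes because $X_1=0$.
Therefore
\[
|T_2|\le C\delta\,(\|X\|^2+\|Y\|^2).
\]
Moreover $\sum_i1/F_1'(x_i)=a(1+O(\delta))$, and the domain of \eqref{I} has probability
$1-o(1)$. The density of $\sum x_i$ at zero is $1/(\sqrt{2\pi}\,\e_1)$. Using
\eqref{conc} and the Gaussian normalization, we find for $\e$ small in terms of $\delta$
\begin{equation}\label{Ival}
I=\sqrt{\frac{\lambda ab}{2\pi}}\;a!\,b!\,(2\pi)^{a+b}g(a)g(b)\,
\e_1^{a^2}\e_2^{b^2}e^{-\frac34(a^2+b^2)}\,e^{T_0}\big(1+O(\delta)\big).
\end{equation}
The same formula holds for $I_{\rm abs}$ with $|e^{T_0}|$ in place of $e^{T_0}$.

Let $\rho_1$ and $\rho_2$ be the images of $a\sigma_1$ and $b\sigma_2$ under
\[
x\mapsto u=re^{i\kappa(m+F_1(x))},\qquad y\mapsto v=e^{-i\kappa F_2(y)} .
\]
They are positive measures on two disjoint analytic arcs $\Gamma_1,\Gamma_2\subset\C^*$.
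Their action is
\begin{equation}\label{Sstar}
\begin{split}
S_*={}&\iint\log\Big|1-\frac u{u'}\Big|\,d\rho_1d\rho_1
+\iint\log\Big|1-\frac v{v'}\Big|\,d\rho_2d\rho_2\\
&-\iint\Big(k\log\Big|1-\frac uv\Big|+n\log\Big|\frac uv\Big|\Big)d\rho_1d\rho_2 .
\end{split}
\end{equation}
By \eqref{sc} and \eqref{T0},
\[
e^{S_*}=r^{-nab}\kappa^{a^2+b^2-kab}\,\e_1^{a^2}\e_2^{b^2}\,e^{-\frac34(a^2+b^2)}\,|e^{T_0}| .
\]
Combine \eqref{Zomega}, Lemma \ref{L2} and \eqref{Ival}, and take absolute values, as
$\Zc(n)\ge0$. Since $\delta$ is arbitrarily small and $\lambda/\kappa^2=n(n+k)/k$, we
obtain \eqref{main} with $S_*$ in place of $S$. It remains to show that $S_*=S$ for
small $\e$.

\section{Exact solution of the saddle point}

\subsection{Resolvent}

Let $e_1,e_2$ be the standard basis of $\C^2$, and consider the bilinear form
\[
\langle p,q\rangle=p_1q_1+p_2q_2-\tfrac k2(p_1q_2+p_2q_1).
\]
Define $p\in\R^2$ by $2\langle e_1,p\rangle=nb+a$ and
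$2\langle e_2,p\rangle=b-(n+k)a$. With $\rho=(\rho_1,\rho_2)$, we introduce the vector
valued functions
\begin{equation}
h(z)=p\log|z|-\int\log|z-z'|\,d\rho(z'),\qquad
W(z)=p-\int\frac{z\,d\rho(z')}{z-z'} .
\end{equation}
Off the arcs, $dh=\re(W\,d\log z)$. The real parts of \eqref{tr} say that
$\langle e_i,h\rangle$ is constant on $\Gamma_i$. Equation \eqref{force} with
$\beta_1=0$ and its counterpart for the second node say that the boundary values of $W$
obey
\begin{equation}\label{RH}
W_1^++W_1^-=kW_2\ \text{ on }\Gamma_1,\qquad W_2^++W_2^-=kW_1\ \text{ on }\Gamma_2 .
\end{equation}
Near $\Gamma_1$, in the coordinate $x$,
\begin{equation}\label{local}
\int\frac{z\,d\rho_1(z')}{z-z'}=\frac a{i\kappa}
\bigg(\frac{x-\sqrt{x^2-4\e_1^2}}{2\e_1^2F_1'(x)}+O(1)\bigg),
\end{equation}
where the $O(1)$ term is holomorphic. A similar formula holds near $\Gamma_2$. So $W$ is
bounded and has square root branch points at the four endpoints.

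By \eqref{RH}, crossing $\Gamma_i$ reflects $W$ along $e_i$, which preserves the form.
Hence $\langle W,W\rangle$ is a bounded entire function, and is constant.

To parametrize this conic, put $\alpha=\psi_0+\eta$, $\beta=\psi_0-\eta$ and
$K=\sqrt{d(n^2+kn+1)}/\sinh\mu$. From \eqref{par},
\begin{equation}\label{ab}
K\cosh(\alpha+j\mu)=nd_j+d_{j+1},\qquad K\cosh(\beta+j\mu)=nd_j+d_{j-1}.
\end{equation}
The points of the conic $\langle W,W\rangle=K^2/4$ are
\begin{equation}\label{Wpsi}
W=\frac K{2\sinh\mu}\big(\sinh(\psi+\mu),\ \sinh\psi\big),\qquad \psi\in\C/2\pi i\Z,
\end{equation}
and they satisfy
\begin{equation}\label{comp}
2\langle e_1,W\rangle=K\cosh\psi,\quad 2\langle e_2,W\rangle=-K\cosh(\psi+\mu),\quad
W_1-e^{-\mu}W_2=\tfrac K2e^\psi .
\end{equation}
By \eqref{ab} with $j=0,1$, the vectors $W(0)=p$ and $W(\infty)=p-(a,b)$ lie on this
conic, at $\psi=\alpha$ and $\psi=\beta$. So \eqref{Wpsi} defines a holomorphic function
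$\psi(z)$ off the arcs. The conditions \eqref{RH} become
\begin{equation}\label{jump}
\psi^++\psi^-=i\pi\ \text{ on }\Gamma_1,\qquad
\psi^++\psi^-=i\pi-2\mu\ \text{ on }\Gamma_2 .
\end{equation}

\subsection{Elliptic curve}

Glue two copies of the sphere along the arcs to get a curve of genus one. Use $\psi$ on
the first sheet and $i\pi-\psi$ on the second. By \eqref{jump}, this is a non-constant
holomorphic map to the torus $\C/(2\pi i\Z+2\mu\Z)$, hence an unramified covering. We
claim that it is an isomorphism.

Along a cycle passing once through each arc, $\psi$ changes by $\pm2\mu$ modulo
$2\pi i$. For a cycle around $\Gamma_1$, take $|x|=3\e_1$ and write
\[
\frac K2e^\psi=\frac K2e^\alpha-\int\frac{z\,d\rho_1}{z-z'}+e^{-\mu}\int\frac{z\,d\rho_2}{z-z'} .
\]
The first term is positive and at most $(n+k)a/(2\sinh\mu)=O(a/\kappa)$. The third is
$O(b/k\kappa)$, which is also $O(a/\kappa)$. By \eqref{local}, the second has size
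$a/\kappa\e_1$ and winds once around the origin. For small $\e$ it dominates, so $\psi$
changes by $\pm2\pi i$. The covering is thus surjective on fundamental groups, which
proves the claim.

It follows that $z$ is an elliptic function of $\psi$, invariant under
$\psi\to i\pi-\psi$. It has simple zeros at $\alpha$ and $i\pi-\alpha$, and simple poles
at $\beta$ and $i\pi-\beta$. For a function $f(\psi,\theta)$, write
\[
[f]=\lim_{J\to\infty}\sum_{|j|\le J}\big(f(\psi,\alpha+2j\mu)-f(\psi,\beta+2j\mu)\big).
\]
Then
\begin{equation}\label{logz}
\frac{d\log z}{d\psi}=\Big[\frac{\cosh\psi}{\sinh\psi-\sinh\theta}\Big],\qquad
\log|z|=\big[\log|\sinh\psi-\sinh\theta|\,\big]+\text{const}.
\end{equation}
Indeed, the summand in the first formula is
$\frac12\coth\frac{\psi-\theta}2+\frac12\tanh\frac{\psi+\theta}2$. So both sides of that
formula are elliptic with the same poles and residues, and both are odd under
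$\psi\to i\pi-\psi$.

\subsection{Action}

For real $\theta$, consider
\[
M(\psi,\theta)=\re\psi\,\sinh\theta+\cosh\theta\,
\log\bigg|\frac{\sinh\frac{\theta-\psi}2}{\cosh\frac{\theta+\psi}2}\bigg| .
\]
It is single valued on $\C/2\pi i\Z$ and vanishes at $\psi=\pm i\pi/2$. It tends
exponentially to $-\re\cosh\psi$ as $\theta\to\pm\infty$, and
\[
dM=\re\bigg(\Big(\frac{\cosh^2\psi}{\sinh\psi-\sinh\theta}-\sinh\psi\Big)d\psi\bigg).
\]
Let a tilde denote the replacement of $\psi,\alpha,\beta$ by
$-\mu-\psi,-\mu-\alpha,-\mu-\beta$. Formula \eqref{logz} also holds in these variables,
for the same reason. Define a real vector $H(\psi)$ by
\begin{equation}\label{H}
2\langle e_1,H\rangle=K[M],\qquad 2\langle e_2,H\rangle=-K[M]^{\sim}.
\end{equation}
By \eqref{comp} and \eqref{logz}, $dH=\re(W\,d\log z)$, so $H-h$ is constant. By
\eqref{jump}, $\psi=\pm i\pi/2$ at the endpoints of $\Gamma_1$, and
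$\tilde\psi=\pm i\pi/2$ at those of $\Gamma_2$. Hence $\langle e_i,H\rangle$ vanishes at
the endpoints of $\Gamma_i$, and therefore on all of $\Gamma_i$.

Let $H_0$ and $H_\infty$ be the limits of $H-W\log|z|$ at $z=0$ and $z=\infty$. The
definition of $h$ gives
\[
h=H-H_\infty,\qquad -\int\log|z|\,d\rho=H_0-H_\infty .
\]
Expanding the logarithms in \eqref{Sstar}, we have
\[
S_*=\iint\log|z-z'|\,\langle d\rho(z),d\rho(z')\rangle-2\Big\langle p,\int\log|z|\,d\rho\Big\rangle
=-\int\langle d\rho,h\rangle-\Big\langle p,\int\log|z|\,d\rho\Big\rangle .
\]
Since $\int\langle d\rho,H\rangle=0$, this equals
$\langle(a,b),H_\infty\rangle+\langle p,H_0-H_\infty\rangle$. That is,
\begin{equation}\label{S0inf}
S_*=\langle W(0),H_0\rangle-\langle W(\infty),H_\infty\rangle .
\end{equation}

We now evaluate $\langle W,H\rangle$ for real $\psi$. Put $\xi=(\theta+\psi)/2$ and
$\xi'=(\theta-\psi)/2$. The addition formul{\ae} give $M=P\cosh\psi+Q\sinh\psi$, with
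\begin{align*}
P&=\cosh2\xi'\log|2\sinh\xi'|-\xi'\sinh2\xi'-\cosh2\xi\,\log(2\cosh\xi)+\xi\sinh2\xi,\\
Q&=\sinh2\xi'\log|2\sinh\xi'|-\xi'\cosh2\xi'+\sinh2\xi\,\log(2\cosh\xi)-\xi\cosh2\xi .
\end{align*}
Each is a function of $\xi$ plus a function of $\xi'$, and these functions approach
constants exponentially. They are even for $P$ and odd for $Q$. In the $j$-th term of
$[\,\cdot\,]$, the tilde sends $\xi_j$ to $-\xi_{1-j}$ and $\xi'_j$ to $-\xi'_{-j}$.
Hence $[P]^\sim=[P]$ and $[Q]^\sim=-[Q]$, and \eqref{H} becomes
\begin{align*}
2\langle e_1,H\rangle&=K\big([P]\cosh\psi+[Q]\sinh\psi\big),\\
2\langle e_2,H\rangle&=-K\big([P]\cosh(\psi+\mu)+[Q]\sinh(\psi+\mu)\big).
\end{align*}
When we pair this with \eqref{Wpsi}, $[Q]$ cancels and
$\langle W,H\rangle=\frac{K^2}4[P]$. On the other hand,
\[
P=B(\xi')-A(\xi)+\log|\sinh\psi-\sinh\theta|+\log2 .
\]
Together with \eqref{logz}, this gives
\begin{equation}
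\langle W,H-W\log|z|\rangle=\frac{K^2}4\big[B(\xi')-A(\xi)\big]+\text{const}.
\end{equation}
By \eqref{S0inf}, $S_*$ is the value of this expression at $\psi=\alpha$ minus its value
at $\psi=\beta$. The $j$-th term of the difference is $K^2/4$ times
\[
2B(j\mu)-B(j\mu-\eta)-B(j\mu+\eta)-A(\alpha+j\mu)-A(\beta+j\mu)+2A(\psi_0+j\mu).
\]
Since $K^2/4=d(n^2+kn+1)/(k^2-4)$, we conclude that $S_*=S$. This completes the proof of
the Theorem.

\section{Limits and checks}

\subsection{Large charge: the degree of the Higgs branch}

For integer $n$, $\Zc(n)$ is a polynomial with leading term $Vn^{d+1}$, where
$V=L^{d+1}/(d+1)!$ is the volume of $\Mc$. For coprime ranks, the Riemann--Roch theorem
applied to \eqref{Zt} gives
\begin{equation}\label{allt}
\Zc_t(n)=(1-t)^{d+1}\,V\,n^{d+1}+O(n^{d}).
\end{equation}
So $V$ governs the Wilson loop of large charge for every $t\ne1$.

Because the Theorem is uniform in $n$, we may let $n\to\infty$ in it. In this limit
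$\eta\sim\sinh\mu/n$, and the second differences in \eqref{S} become the second
derivatives
\begin{align*}
\Phi(x)=\tfrac14A''(x)&=\cosh2x\,\log(2\cosh x)-x\sinh2x-\tfrac12,\\
\Psi(x)=\tfrac14B''(x)&=\cosh2x\,\log|2\sinh x|-x\sinh2x+\tfrac12 .
\end{align*}
The one exception is $\nabla^2_\eta B(0)=4\eta^2(\log2\eta-1)+o(\eta^2)$, which produces
the factor $n^d$. We obtain the following.

\begin{corollary}
Uniformly in the ranks, as $k/\max(\frac ab,\frac ba)\to\infty$,
\begin{equation}\label{V}
V=\sqrt{\frac{2\pi ab}k}\;g(a)\,g(b)\,e^{d\,f}\big(1+o(1)\big),
\end{equation}
where
\begin{equation}\label{f}
f=1-\log(2\sinh\mu)-2\sum_{j\ge1}\Psi(j\mu)-\sum_{j\in\Z}\Phi(\psi_0+j\mu).
\end{equation}
\end{corollary}

The slope $a/b$ enters only through the last sum. Since $\Phi''-4\Phi=-1/\cosh^2x$,
Poisson summation gives
\begin{equation}
\sum_{j\in\Z}\Phi(\psi_0+j\mu)=\frac1{2\mu}
+\sum_{l\ge1}\frac{\pi^2l\,\cos(2\pi l\psi_0/\mu)}{(\pi^2l^2+\mu^2)\sinh(\pi^2l/\mu)} .
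\end{equation}
Thus the planar free energy is not a function of $k$ and the dimension $d+1$ alone. Its
dependence on the slope is analytic and has the period $\mu$ of one mutation.

Mutations preserve the pair $(\Mc,L)$, and $S$ and $f$ are even and $\mu$-periodic in
$\psi_0$. So our formul{\ae} also determine $\Zc(n)$ and $V$ for every mutation of a
dimension vector in the range of the Theorem.

\subsection{Two checks}

\paragraph{Feynman diagrams.}
Expanding \eqref{f} at large $k$ gives
\[
\begin{split}
d\,f={}&kab(1-\log k)+\frac{a^2}2\log\frac{ka}b+\frac{b^2}2\log\frac{kb}a-\frac34(a^2+b^2)\\
&+\frac1k\Big(\frac{ab}2-\frac{a^4+b^4}{6ab}\Big)+\cdots .
\end{split}
\]
The first line is the Gaussian result. The second line can be computed independently
from $w(s)=\frac12s^2+\frac i3s^3-\frac14s^4+\cdots$, which is its form at $n=\infty$.
The planar contractions of one quartic vertex and of two cubic vertices are
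\[
kab\Big(\tfrac12(\e_1^4+\e_2^4)+\tfrac32\e_1^2\e_2^2\Big)
\qquad\text{and}\qquad
-kab\Big(\tfrac23(\e_1^4+\e_2^4)+\e_1^2\e_2^2\Big).
\]
Their sum is the second line.

\paragraph{The hook length formula.}
Take $a=b=N$ and $n=1$, which is outside the range of the Theorem. Then
$\eta=-\psi_0=\mu/2$, and the prefactor of the sum in \eqref{S} is $-N^2$. Using
$A(0)=2\log2$, $B(0)=0$ and the asymptotics of $A$ and $B$, we find as $k\to\infty$
\[
S=N^2\big(\log k+2-4\log2+o(1)\big).
\]
On the other hand, the leading term of \eqref{MW} in $k$ is $k^{N^2}(N^2)!/h_N^2$, where
$h_N$ is the product of the hook lengths of the $N\times N$ square. Since
$\log h_N=N^2(\log N+2\log2-\frac32)+o(N^2)$, the two expressions agree at order $N^2$.

\section{Conclusion and Discussion}

We have evaluated the determinant Wilson loop of the Kronecker model when both gauge
groups are non-Abelian and of arbitrary rank. The fixed point sum is replaced by the
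single formula \eqref{main}, whose accuracy does not deteriorate as the ranks grow. In
mathematical terms, we have obtained asymptotic formul{\ae} for the Hilbert function of
matrix semi-invariants and for the degree of the Kronecker moduli spaces.

The result has two limitations. First, at finite charge it concerns the sector $t=0$.
Other values of $t$ are covered only at large charge, through \eqref{allt}, and we say
nothing new about the index at $n=0$. For $t\neq0$ the saddle point equations relate
the resolvent at $z$ and at $tz$, so $\langle W,W\rangle$ is no longer constant.

Second, the proof needs $\e\le\e_0$, and we have not computed $\e_0$. It therefore does
not cover small values such as $k=3$. The expression \eqref{S} makes sense for all
$k\ge3$, $d>0$ and $n>0$, and the second check suggests that it remains valid beyond our
range. We conjecture that $\log\Zc(n)=S+o(ab)$ along every ray with $d>0$. A proof would
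have to exclude competing saddle points at strong coupling.

\appendix
\section*{Appendix}
\section{Deformation of the contour}

We prove Lemma \ref{L2}. Throughout, $\delta$ is small and fixed, and $\e$ is small in
terms of $\delta$; in particular $\e\le\delta^2$. Constants $C_\delta$ may depend on
$\delta$. We will use $\lambda\ge\e^{-2}$ and $a^2,b^2\le\e^2\lambda ab$.

\paragraph{An energy.}
On $\T$ let $\|s\|=\frac2\kappa|\sin\frac{\kappa s}2|$ and $\ell(s)=\log(1+\|s\|^2)$. Then
\[
\ell(s\pm s')\le2\ell(s)+2\ell(s'),\qquad \int_\T e^{-\ell}\,ds\le C .
\]
For real $s$ we have $\re w(s)=\frac1{2r}\log(1+r\|s\|^2)$. This lies between
$\ell(s)/2$ and $C\ell(s)$, because $\|s\|\le4$ when $r\le\frac12$. For small complex
$\zeta$ we have $|w'(s+\zeta)|\le C(\sqrt{\ell(s)}+|\zeta|)$, and hence
\begin{equation}\label{wl}
\tfrac14\ell(s)-C|\zeta|^2\le\re w(s+\zeta)\le C\ell(s)+C|\zeta|^2 .
\end{equation}
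We measure the spread of a configuration by
\[
E=\frac1{ab}\sum_{i,j}\ell(x_i+y_j).
\]

\paragraph{The center of mass.}
Let $\phi$ be a fixed smooth odd function with $\phi(x)=x$ on $[-1,1]$ and support in
$[-2,2]$, regarded as a function on $\T$. Suppose $E<3E_0$, with $E_0$ a small absolute
constant, and choose $j$ with $\frac1a\sum_i\ell(x_i+y_j)\le E$. The function
$s\mapsto\frac1a\sum_i\phi(x_i-s)$ is $O(\sqrt E)$ at $s=-y_j$. Within distance
$\frac12$ of that point its derivative is $-1+O(E)$. So it has a unique zero $x_0$
there, at distance $O(\sqrt E)$ from $-y_j$.

Any two admissible $y_j$ are $O(\sqrt E)$ apart, so $x_0$ does not depend on the choice.
It is a smooth function of the configuration and moves with the center of mass motion.
It satisfies $\partial x_0/\partial x_i=O(1/a)$ and $\partial x_0/\partial y_j=0$, and
\begin{equation}\label{cluster}
\frac1a\sum_i\ell(x_i-x_0)+\frac1b\sum_j\ell(y_j+x_0)\le CE .
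\end{equation}

\paragraph{The contour.}
Multiply $F_i(x)-x$ by a smooth cutoff equal to $1$ on $[-\delta,\delta]$ and supported
in $[-2\delta,2\delta]$, and add the constant $m$ when $i=1$. This gives functions $q_i$
on $\T$ with $|q_i|\le C\delta^2$ and $|q_i'|\le C\delta$. Let $\Theta(E)\in[0,1]$ be
smooth, equal to $1$ for $E\le E_0$ and to $0$ for $E\ge2E_0$. Define
\[
\Fc(x,y)=\big(x_i+\Theta\,q_1(x_i-x_0),\ \ y_j+\Theta\,q_2(y_j+x_0)\big).
\]
The linear homotopy from the identity to $\Fc$ stays in the region where $\omega$ is
holomorphic. By Stokes' theorem, $\int\omega=\int\Fc^*\omega$.

The Jacobian matrix of $\Fc$ is a diagonal matrix with entries $1+O(\delta)$, plus a
matrix of rank at most two. The latter is formed from vectors with bounded entries and
the gradients of $x_0$ and $\Theta$, whose $\ell^1$ norms are bounded. So the Jacobian
is at most $C^{a+b}$ in absolute value. Where $E<E_0$, it equals
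\begin{equation}\label{jac}
\prod_i(1+q_1')\prod_j(1+q_2')\cdot\sum_i\frac{\partial x_0/\partial x_i}{1+q_1'(x_i-x_0)},
\end{equation}
and the last factor is $1+O(\delta)$.

Let $\mathcal B$ be the set of configurations with $E<E_0$ in which all $x_i-x_0$ and
$y_j+x_0$ lie in $[-\delta,\delta]$. On $\mathcal B$, the point $x_0$ is the mean of the
$x_i$. Integrating over it and using \eqref{jac}, we get
\[
\int_{\mathcal B}\Fc^*\omega=\frac{2\pi}\kappa I,\qquad
\int_{\mathcal B}D=\frac{2\pi}\kappa I_{\rm abs},
\]
where $D$ is the density of $|\Fc^*\omega|$. We must show that the complement of
$\mathcal B$ has relatively small $D$-mass.

\paragraph{Spread configurations.}
We have $\sum_{i,i'}\ell(x_i-x_{i'})\le4a^2E$, and similarly for the $y_j$. With
\eqref{wl}, this gives
\[
\log D\le C(a^2+b^2)(1+E)-\tfrac14\lambda abE+C\lambda ab\,\delta^4 .
\]
For $E>\delta^3$ the right side is at most $-c\lambda ab\,\delta^3-abE$. Keeping only
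the pairs $(i,j)$ of a spanning tree in $abE$, we see that
$\int e^{-abE}\le\frac{2\pi}\kappa C^{a+b}$. Thus the region $E>\delta^3$ has mass at
most $\frac{2\pi}\kappa e^{-c\lambda ab\delta^3}$.

The estimate \eqref{Ival}, whose derivation did not use Lemma \ref{L2}, gives
\[
I_{\rm abs}\ge\exp\big(-C\lambda ab\,\e^2\log(1/\e)\big).
\]
So this region contributes $o(1)$ times the mass of $\mathcal B$.

\paragraph{Outliers.}
We adapt the usual argument for the largest eigenvalue \cite[section 2.6]{AGZ}. Suppose
that $E\le\delta^3$ and that $x_1$ is at distance more than $\delta$ from $x_0$. Put
$\bar\ell(x)=\frac1b\sum_j\ell(x+y_j)$. By \eqref{cluster},
\[
\bar\ell(x_1)\ge\tfrac12\ell(x_1-x_0)-C\delta^3\ge c\,\delta^2 .
\]
Replace $x_1$ by a point $\hat x$ of the interval $J$ of radius $\delta^{3/2}$ about
$x_0$. Then $\bar\ell(\hat x)\le C\delta^3$. The new configuration has
$E\le C\delta^3$, so $\Theta=1$ there, and its center differs from $x_0$ by $O(1/a)$.

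Up to the last factor of \eqref{jac}, $D$ is the product of
$\Delta(x)^2\Delta(y)^2$, the interaction factor $e^{-\lambda\sum\re w}$, and
\[
\exp\Big(\sum_{i,i'}\Lambda_1(x_i-x_0,x_{i'}-x_0)+\sum_{j,j'}\Lambda_2(y_j+x_0,y_{j'}+x_0)\Big).
\]
Here
\[
\Lambda_i(x,x')=\log\bigg|\frac{\sin\frac\kappa2(x-x'+q_i(x)-q_i(x'))}{\sin\frac\kappa2(x-x')}\bigg|
\]
is smooth on $\T^2$, and it and its first derivatives are bounded by $C_\delta$. The
difference $\log D(x_1,\dots)-\log D(\hat x,\dots)$ has three parts.
\begin{enumerate}
\item With the center held fixed, the interaction contributes at most
$-\lambda b\big(\frac14\bar\ell(x_1)-C\delta^3\big)$ by \eqref{wl}. The terms
$\Lambda_1$ contribute at most $C_\delta a$.
\item The mean of $|w'|$ over the pairs $(i,j)$ is $O(\delta^{3/2})$, and
$|q_i'|\le C\delta$. So the shift of the center contributes at most
$C_\delta(a^2+b^2)/a+C\lambda b\,\delta^{5/2}$.
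\item The average of $\log\|\hat x-x_i\|$ over $\hat x\in J$ is at least
$\log(1+\|x_i-x_0\|)-C_\delta$. Also
$\|x_1-x_i\|\le(1+\|x_1-x_0\|)(1+\|x_i-x_0\|)$. So, on average over $J$, the factor
$\Delta(x)^2$ contributes at most $a\big(C_\delta+2\bar\ell(x_1)\big)$.
\end{enumerate}
Since $\bar\ell(x_1)\ge c\delta^2$ and $a,\,b^2/a\le\e^2\lambda b$, the term
$-\frac14\lambda b\,\bar\ell(x_1)$ dominates all the others. Averaging over $J$ and
applying Jensen's inequality, we obtain
\[
D(x_1,\dots)\le C_\delta\,e^{-c\lambda b\,\bar\ell(x_1)}\int_\T D(\hat x,\dots)\,d\hat x .
\]
By convexity, $\int_\T e^{-\bar\ell}\le C$. Integrating over all the variables, we see
that these configurations carry at most the fraction $C_\delta e^{-c\lambda b\delta^2}$
of the total mass. Summing over the $a\le\lambda b$ choices of the outlier still gives a
fraction $o(1)$, because $\lambda b\ge\e^{-2}$.

An outlier among the $y_j$ is treated in the same way, with $a$ and $b$ exchanged; in
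that case the center does not move. Hence the mass outside $\mathcal B$ is $o(1)$ times
the mass of $\mathcal B$, and Lemma \ref{L2} follows.

\end{document}
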